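\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\YY}{\mathcal Y}
\newcommand{\what}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Exotic ideals for $SO_0(n,1)$ and $SU(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 22D25, 22E46, 43A30}
\keywords{group $C^*$-algebra, Fourier-Stieltjes algebra, coaction,
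complementary series}

\begin{abstract}
The group $C^*$-algebras of a locally compact group $G$ that carry a coaction
correspond to the weak* closed translation-invariant ideals of the
Fourier-Stieltjes algebra $B(G)$. We classify these ideals for $G=SO_0(n,1)$
and $G=SU(n,1)$, for every $n$, and for finite products of such groups. In real
rank one the answer had been known only for $SL(2,\R)$ and $SL(2,\C)$, where
the ideals form a chain given by $L^p$ conditions. We show that in general they
correspond to certain $1$-Lipschitz functions on the dual of the compact factor
$M$ of a minimal parabolic subgroup. For $SO_0(n,1)$ these are functions on
Young diagrams, and the distance between two diagrams is the largest difference
of column lengths.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Between the full and reduced $C^*$-algebras of a nonamenable locally compact
group $G$ there can be many other completions of $C_c(G)$. Each is determined
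by its dual space, a weak* closed translation-invariant subspace $E$ of the
Fourier-Stieltjes algebra $B(G)$. The useful completions are those for which
$E$ is an ideal. This is the condition for the canonical coaction on $C^*(G)$
to descend \cite[Corollary~3.13]{KLQ}, and also for the completion to be the
group algebra of a correspondence crossed-product functor \cite{BEW}. Let us
call a nonzero weak* closed translation-invariant ideal of $B(G)$ simply an
\emph{invariant ideal}. The basic problem is: given $G$, what are the invariant
ideals?

The standard examples go back to Brown and Guentner \cite{BG}. The
representations having a dense set of vectors with coefficients in
$L^{p+\varepsilon}(G)$, for every $\varepsilon>0$, determine an invariant ideal
$B_{L^{p+}}(G)$. For $SO_0(n,1)$ and $SU(n,1)$ these ideals are distinct for
$2\le p\le\infty$; see \cite{SW} and \cite{LS}. Wiersma
\cite[Theorem~7.3]{Wiersma} proved that $SL(2,\R)$ has no others. The same
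holds for $SL(2,\C)$, by work of Dabeler and of Siebenand (see
\cite{Siebenand}), and for certain groups acting on trees \cite{HLS}. In all of
these cases the nontempered irreducible unitary representations are spherical.
That fails already for $SO_0(4,1)$ and $SU(2,1)$, and as far as we know the
problem has remained open for the rank one groups that are not locally
isomorphic to $SL(2,\R)$ or $SL(2,\C)$.

We solve it for $SO_0(n,1)$ and $SU(n,1)$, the two families of noncompact
simple Lie groups without property (T). To see what the answer looks like, take
$G=SO_0(n,1)$ and put $\rho=(n-1)/2$. For a Young diagram $\sigma$, let
$\sigma'_i$ be the length of the $i$th column. Then the invariant ideals
correspond bijectively to the real functions $f$, defined on the diagrams with
fewer than $\rho$ rows, such that
\[
\sigma'_1\le f(\sigma)\le\rho
\quad\text{and}\quad
|f(\sigma)-f(\tau)|\le\max_i|\sigma'_i-\tau'_i|.
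\]
For $n=2,3$ the only diagram is the empty one, and we get the known chain. For
$n\ge4$ the family is infinite dimensional.

The extra ideals have a simple source. An $L^p$ condition defines an ideal
because rates of decay add when functions are multiplied. But the split torus
along which decay is measured commutes with a compact group $M$, so each
$M$-type has a rate of its own, and an $L^p$ condition records only the slowest
of them. The function $f$ records them all. The Lipschitz condition expresses
that tensoring can change the $M$-type, but only at the price of a definite
amount of extra decay.

In Section~\ref{prelim} we collect the facts we need about the unitary dual. In
Section~\ref{exponents} we expand matrix coefficients up to the tempered rate,
by an elementary version of the asymptotic theory of Harish-Chandra, Langlands,
and Casselman and Mili\v ci\'c (see \cite{Knapp,CM}). In Section~\ref{tensor}
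we use this to locate the nontempered part of a tensor product, and to put a
metric on $\what M$. Discrete components of such products have a long history,
beginning with Puk\'anszky, Naimark, and Repka (see \cite{Repka,Zhang}). For
spherical complementary series, the component in
Proposition~\ref{product}~(ii) is due to Zhang \cite{Zhang}, and the spherical
case for $SO_0(n,1)$ is studied further in \cite{PSS}. We need arbitrary
$M$-types, and we need to exclude components as well as produce them. The
classification is proved in Section~\ref{classification} and made explicit for
$SO_0(n,1)$ in Section~\ref{young}. Finally, in Section~\ref{more} we extend it
to direct products and transfer the ideals to lattices. We do not treat
$Sp(n,1)$ or $F_{4(-20)}$.

\section{Preliminaries}\label{prelim}

We write $\prec$ for weak containment. A unitary representation is
\emph{tempered} if it is weakly contained in the regular representation
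$\lambda$, and $\what G_r$ is the set of tempered elements of $\what G$. Since
$\pi\otimes\lambda$ is a multiple of $\lambda$, a tensor product with a
tempered factor is tempered.

For a closed set $Z\subset\what G$, let $B_Z$ be the space of coefficients of
representations weakly contained in $Z$. This is the annihilator of
$\bigcap_{\pi\in Z}\ker\pi\subset C^*(G)$, and so it is the weak* closed span
of the coefficients of members of $Z$. The map $Z\mapsto B_Z$ is a bijection
onto the weak* closed translation-invariant subspaces of $B(G)$ (see
\cite[Section~3]{KLQ}). Call $Z$ \emph{absorbing} if it is closed and
$\pi\otimes\pi'\prec Z$ for all $\pi\in Z$ and $\pi'\in\what G$. The following
is standard.

\begin{lem}\label{dictionary}
$B_Z$ is an invariant ideal if and only if $Z$ is nonempty and absorbing. In
that case $Z\supset\what G_r$.
\end{lem}

\begin{proof}
Products of coefficients of $\pi$ and $\pi'$ have norm dense span in the
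coefficients of $\pi\otimes\pi'$, and multiplication in $B(G)$ is separately
weak* continuous. This gives the equivalence. If $B_Z$ is an ideal and
$\pi\in Z$, then $\lambda\prec\pi\otimes\lambda\prec Z$.
\end{proof}

From now until Section~\ref{more}, $G$ is $SO_0(n,1)$, its double cover
$Spin(n,1)$, or $SU(n,1)$, with $n\ge2$. Our general reference is \cite{Knapp}.
Let $G=KAN$ be an Iwasawa decomposition, let $M$ be the centralizer of $A$ in
$K$, and let $\bar N$ be opposite to $N$. Write $A=\{a_t=\exp tH\}$, where $H$
is normalized so that $\n=\n_1\oplus\n_2$, with $\ad H=j$ on $\n_j$ and
$\n_2=[\n_1,\n_1]$. Put $\rho=\frac12\dim\n_1+\dim\n_2$, which is $(n-1)/2$ in
the real case and $n$ in the complex case. Let $\nu$ be the representation of
$M$ on the complexified dual of $\n_1$. We write $\tau\subset\sigma$ if the
irreducible representation $\tau$ of $M$ occurs in $\sigma$.

For $\sigma\in\what M$, acting on $V_\sigma$, and $s\in\R$, let $I(\sigma,s)$
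be the $(\g,K)$-module of $K$-finite functions $F\colon G\to V_\sigma$ with
\[
F(\bar nma_tg)=e^{-st}\sigma(m)F(g)
\quad\text{for }\bar n\in\bar N,\ m\in M,\ t\in\R,\ g\in G,
\]
under right translation. The induction is not normalized, so $I(1,0)$ contains
the constants, while $I(\sigma,\rho)$ is unitary and tempered. We identify
elements of $\what G$ with their $(\g,K)$-modules. The space $\what G$ is
second countable and its points are closed.

\begin{thm}\label{dual}
The following hold.
\begin{enumerate}
\item For $s<\rho$, the module $I(\sigma,s)$ has finite length and a unique
irreducible submodule $J(\sigma,s)$. These submodules are pairwise
nonisomorphic.
\item There is a function $u\colon\what M\to[0,\rho]$, with $u(1)=0$, such that
\[
\what G\setminus\what G_r=\{J(\sigma,s):u(\sigma)\le s<\rho\}.
\]
Moreover, $J(\sigma,s)=I(\sigma,s)$ for $u(\sigma)<s<\rho$.
\item Suppose $u(\sigma)<s_k<\rho$ and $s_k\to s$. Then the composition factors
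of $I(\sigma,s)$ are unitarizable, and they are precisely the limits in
$\what G$ of the sequence $J(\sigma,s_k)$.
\end{enumerate}
\end{thm}

Here (i) is part of the Langlands classification \cite[Chapters~VII and
VIII]{Knapp}. Part (ii) is the classification of the unitary dual, due to Hirai
\cite{Hirai} and Kraljevi\'c \cite{Kraljevic}; see also \cite{BB,KS}. Part
(iii) is Mili\v ci\'c's theorem on limits of irreducible characters
\cite{Milicic}, applied to the characters of $I(\sigma,s_k)$; see also
\cite{Vogan}.

We also need two general facts about a unitary representation $\pi$ of $G$. Put
$\Xi(t)=(1+t)e^{-\rho t}$ for $t\ge0$. The first fact is
\cite[Theorems~1 and 2]{CHH}, combined with the usual bounds for the
Harish-Chandra function and for Haar measure in polar coordinates. The second
is a theorem of Harish-Chandra.

\begin{thm}\label{general}
The following hold.
\begin{enumerate}
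\item If $\pi$ is tempered and $v,w$ are $K$-finite, then
$\ip{\pi(a_t)v}{w}=O(\Xi(t))$. Conversely, if $x$ is $K$-finite and this
estimate holds for all $v,w$ in the span of $\pi(K)x$, then $x$ generates a
tempered subrepresentation.
\item Finitely many smooth $K$-finite vectors that are finite under the center
$\mathcal Z$ of $U(\g)$ generate a finite direct sum of irreducible
subrepresentations. The $(\g,K)$-module they generate is the space of
$K$-finite vectors of that sum.
\end{enumerate}
\end{thm}

\section{Exponents}\label{exponents}

\begin{defn}
Let $V$ be a $(\g,K)$-stable space of smooth $K$-finite vectors in a unitary
representation $\pi$. We say that $V$ \emph{has expansions} if for all
$v,w\in V$ there is a finite sum with
\[
\ip{\pi(a_t)v}{w}=\sum_{0\le s<\rho}c_s(v,w)e^{-st}+O(\Xi(t))
\quad\text{as }t\to\infty.
\]
The numbers $c_s(v,w)$ are then unique, hence sesquilinear in $(v,w)$. A pair
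$(\tau,s)\in\what M\times[0,\rho)$ is an \emph{exponent} of $V$ if
$c_s(v,w)\ne0$ for some $w\in V$ and some $v$ in the $\tau$-isotypic subspace
of $V$.
\end{defn}

\begin{lem}\label{taylor}
Let $0\le s<\rho$, and let $W$ be a unitarizable composition factor of
$I(\sigma,s)$.
\begin{enumerate}
\item $W$ has expansions. Every exponent of $W$ has the form $(\tau,s+j)$,
where $j\ge0$ is an integer and $\tau\subset\sigma\otimes\nu^{\otimes j}$.
\item Suppose $W=J(\sigma,s)$. There is a finite rank linear map $T$ on $W$
such that all the numbers $c_{s'}(v,w)$ vanish when $Tv=0$. Moreover,
\[
c_s(v,w)=\ip{v(e)}{Lw},
\]
where both $v\mapsto v(e)$ and $L$ are linear maps of $W$ onto $V_\sigma$. In
particular, $(\sigma,s)$ is an exponent of $J(\sigma,s)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x=\exp(X_1+X_2)\in N$, with $X_j\in\n_j$, put $|x|=\|X_1\|+\|X_2\|^{1/2}$.
Then $|a_{-t}xa_t|=e^{-t}|x|$, and the set $\{|x|\le R\}$ has volume
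proportional to $R^{2\rho}$. Also, $x\in\bar Na_rK$ with $e^r$ comparable to
$(1+|x|)^2$. Hence every $F\in I(\sigma,s)$ is bounded on $N$, and, if we put
$\theta=\rho-s>0$, every $h\in I(\sigma,2\rho-s)$ satisfies
$\|h(x)\|\le C(1+|x|)^{-2\rho-2\theta}\sup_K\|h\|$. Therefore
\begin{equation}\label{moment}
\int_N(1+|x|)^\theta\|h(x)\|\,dx\le C'\sup_K\|h\|.
\end{equation}
The $G$-invariant pairing
\[
(F,h)=\int_K\ip{F(k)}{h(k)}\,dk=\int_N\ip{F(x)}{h(x)}\,dx
\]
represents every $K$-finite functional on $I(\sigma,s)$ by some such $h$.

Give the coordinates on $\n_j$ degree $j$, and let $T_jF$ be the part of degree
$j$ in the Taylor series of $F|_N$ at $e$. Let $k$ be the integer with
$k<\theta\le k+1$. Then
\[
\Bigl\|F(x)-\sum_{j=0}^kT_jF(x)\Bigr\|\le C_F|x|^\theta
\quad\text{for all }x\in N,
\]
by Taylor's theorem when $|x|\le1$, and because $F$ is bounded and $k<\theta$
when $|x|\ge1$. Since $F(xa_t)=e^{-st}F(a_{-t}xa_t)$, we conclude from
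\eqref{moment} that
\begin{equation}\label{expansion}
(a_tF,h)=\sum_{j=0}^ke^{-(s+j)t}\int_N\ip{T_jF(x)}{h(x)}\,dx+O(e^{-\rho t}).
\end{equation}
Because $F(xm)=\sigma(m)F(m^{-1}xm)$, the map $T_j$ is $M$-equivariant into the
tensor product of $V_\sigma$ with the polynomials of degree $j$. Every
$M$-type of those polynomials occurs in $\nu^{\otimes j}$, since
$\n_2=[\n_1,\n_1]$. Thus $T_j$ kills the $\tau$-isotypic subspace unless
$\tau\subset\sigma\otimes\nu^{\otimes j}$.

(i) Write $W=U/U'$, with $U'\subset U\subset I(\sigma,s)$, and let $\pi$ be the
associated unitary representation. Lift a $\tau$-isotypic vector $v\in W$ to a
$\tau$-isotypic $F\in U$. For $w\in W$, pull $\ip{\cdot}{w}$ back to $U$ and
extend it to a $K$-finite functional $(\cdot,h)$ on $I(\sigma,s)$. Then
$\ip{\pi(g)v}{w}=(gF,h)$, since both sides are real analytic and have the same
derivatives at $e$. Now apply \eqref{expansion}.

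(ii) Here $W\subset I(\sigma,s)$, and we can take $T=(T_0,\dots,T_k)$.
Evaluation at $e$ is $M$-equivariant, and is nonzero on $W$ because $W$ is
$K$-stable, so it maps $W$ onto $V_\sigma$. By \eqref{expansion}, the formula
for $c_s$ holds with $Lw=\int_Nh(x)\,dx$, for any $h$ such that
$(\cdot,h)=\ip{\cdot}{w}$ on $W$. The formula shows in turn that $L$ is well
defined and linear. Every $h$ arises from some $w$, so it remains to see that
the $M$-equivariant map $h\mapsto\int_Nh$ is nonzero. By \eqref{moment} it
extends continuously to the continuous sections, among which the $K$-finite
ones are uniformly dense. Every function in $C_c(N,V_\sigma)$ is the
restriction of a continuous section, so the extension is nonzero.
\end{proof}

\section{Tensor products}\label{tensor}

\begin{prop}\label{product}
For $i=1,2$, let $u(\sigma_i)\le s_i<\rho$. Then
\[
\Pi=J(\sigma_1,s_1)\otimes J(\sigma_2,s_2)
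\]
is the direct sum of a tempered representation and a family of nontempered
irreducible representations. Moreover:
\begin{enumerate}
\item If $J(\tau,s)$ is one of the summands, then $s=s_1+s_2+j$ and
$\tau\subset\sigma_1\otimes\sigma_2\otimes\nu^{\otimes j}$ for some integer
$j\ge0$.
\item If $s_1+s_2<\rho$ and $\tau\subset\sigma_1\otimes\sigma_2$, then
$J(\tau,s_1+s_2)$ is one of the summands.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be the algebraic tensor product of the two $(\g,K)$-modules.
Multiplying the expansions in Lemma~\ref{taylor}, we see that $V$ has
expansions, and that every exponent $(\tau,s)$ of $V$ satisfies the conditions
in (i). The subspace
\[
V_0=\{v\in V:c_s(v,w)=0\text{ for all }s<\rho\text{ and }w\in V\}
\]
has finite codimension, since it contains the kernel of the tensor product of
the two maps $T$ from Lemma~\ref{taylor}~(ii). It is $\mathcal Z$-stable, since
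\[
\ip{\Pi(a_t)zv}{w}=\ip{\Pi(a_t)v}{z^*w}\quad\text{for }z\in\mathcal Z.
\]
Hence $\mathcal I=\{z\in\mathcal Z:zV\subset V_0\}$ is an ideal of finite
codimension in $\mathcal Z$. If $z\in\mathcal I$, then $zV$ is a $K$-stable
subspace of $V_0$, so each of its vectors generates a tempered
subrepresentation, by Theorem~\ref{general}~(i).

Let $Q$ be the projection onto the orthogonal complement of the largest
tempered subrepresentation of $\Pi$. We have shown that $\mathcal I$ kills
$QV$. By Theorem~\ref{general}~(ii), any two vectors of $QV$ lie in a finite
orthogonal sum of irreducible submodules of $QV$. The closures of the
irreducible submodules are irreducible subrepresentations, they are nontempered
by the choice of $Q$, and they span a dense subspace of the range of $Q$. This
proves the first assertion, and shows that the nontempered summands of $\Pi$
are, up to isomorphism, the irreducible submodules of $QV$.

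By Theorem~\ref{general}~(i) again,
\[
\ip{\Pi(a_t)v}{w}=\ip{\Pi(a_t)Qv}{Qw}+O(\Xi(t))\quad\text{for }v,w\in V.
\]
Since $Q$ commutes with $M$, the spaces $V$ and $QV$ have the same exponents.
Thus a pair is an exponent of $V$ if and only if it is an exponent of one of
the nontempered summands. Part (i) follows, because $(\tau,s)$ is an exponent
of $J(\tau,s)$.

For (ii), Lemma~\ref{taylor}~(ii) gives
\[
c_{s_1+s_2}(v_1\otimes v_2,w_1\otimes w_2)
=\ip{v_1(e)\otimes v_2(e)}{Lw_1\otimes Lw_2}.
\]
Both maps on the right take $V$ onto $V_{\sigma_1}\otimes V_{\sigma_2}$, and
the first is $M$-equivariant. So $(\tau,s_1+s_2)$ is an exponent of $V$, and
hence of some summand $J(\tau',s')$. By (i) we have $s'\ge s_1+s_2$, and then
Lemma~\ref{taylor}~(i) forces $s'=s_1+s_2$ and $\tau'=\tau$.
\end{proof}

\begin{defn}
For $\sigma,\tau\in\what M$, put
\[
d(\sigma,\tau)=\min\{u(\mu):\mu\in\what M,\ \tau\subset\sigma\otimes\mu\}.
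\]
\end{defn}

The minimum is over the finitely many $\mu\subset\bar\sigma\otimes\tau$. Note
that $d(1,\tau)=u(\tau)$.

\begin{lem}\label{metric}
$d$ is a metric on $\what M$.
\end{lem}

\begin{proof}
We have $d(\sigma,\sigma)=0$ since $u(1)=0$. If $u(\mu)=0$, then by
Lemma~\ref{taylor}~(ii) the unitary representation $J(\mu,0)$ has a coefficient
that does not vanish at infinity. By the Howe-Moore theorem it is the trivial
representation $J(1,0)$, so $\mu=1$. Thus $d$ separates points. The complex
conjugate of $J(\mu,s)$ is $J(\bar\mu,s)$, so $u(\bar\mu)=u(\mu)$ and $d$ is
symmetric. Finally,
\begin{equation}\label{subadditive}
u(\mu)\le u(\mu_1)+u(\mu_2)\quad\text{whenever }\mu\subset\mu_1\otimes\mu_2.
\end{equation}
Indeed, this is trivial if the right side is at least $\rho$, and otherwise it
follows from Proposition~\ref{product}~(ii). If $\tau\subset\sigma\otimes\mu_1$
and $\tau'\subset\tau\otimes\mu_2$, then $\tau'\subset\sigma\otimes\mu$ for
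some $\mu\subset\mu_1\otimes\mu_2$, so \eqref{subadditive} gives the triangle
inequality.
\end{proof}

The metric is built from the leading summands of tensor products. The next
lemma shows that it controls all the other summands too.

\begin{lem}\label{derivative}
If $\tau\subset\sigma\otimes\nu^{\otimes j}$, then $d(\sigma,\tau)\le j$.
\end{lem}

\begin{proof}
By the triangle inequality it suffices to show that $u(\mu)\le1$ for every
$\mu\subset\nu$, and for this we may assume $\rho>1$. For $F\in I(1,0)$, define
\[
(DF)(g)(X)=\frac{d}{dr}\Big|_{r=0}F(\exp(rX)g)\quad\text{for }X\in\n_1.
\]
The function $F$ is left invariant under $\bar P=\bar NMA$, and for
$p=\bar nma_t$ we have $\Ad(p^{-1})X\equiv e^{-t}\Ad(m^{-1})X$ modulo the Lie
algebra of $\bar P$. Hence $(DF)(pg)=e^{-t}\nu(m)(DF)(g)$. Composing $D$ with
an equivariant projection of $\nu$ onto $\mu$ gives a module map
$I(1,0)\to I(\mu,1)$. It is nonzero, because the $K$-finite functions are dense
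in $C^\infty(\bar P\backslash G)$, so its range contains $J(\mu,1)$. Thus
$J(\mu,1)$ is a composition factor of $I(1,0)$. Since $u(1)=0$,
Theorem~\ref{dual}~(iii) shows that $J(\mu,1)$ is unitarizable. It is
nontempered because it has an exponent, and so $u(\mu)\le1$.
\end{proof}

\section{The classification}\label{classification}

\begin{defn}
A \emph{profile} is a function $f\colon\what M\to\R$ such that
\[
u(\sigma)\le f(\sigma)\le\rho
\quad\text{and}\quad
|f(\sigma)-f(\tau)|\le d(\sigma,\tau)
\]
for all $\sigma,\tau\in\what M$. For a profile $f$, put
\[
Z_f=\what G_r\cup\{J(\sigma,s):f(\sigma)\le s<\rho\}.
\]
\end{defn}

\begin{lem}\label{limits}
Suppose that $J(\sigma_k,s_k)\to\pi$ in $\what G$. After passing to a
subsequence, $\sigma_k$ is a constant $\sigma$, the numbers $s_k$ converge to
some $s\le\rho$, and either $\pi$ is tempered or $\pi=J(\tau,s')$ with
$s'\ge s+d(\sigma,\tau)$.
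\end{lem}

\begin{proof}
Fix a $K$-type $\gamma$ of $\pi$. The representations containing $\gamma$ form
an open subset of $\what G$, so by Frobenius reciprocity
$\sigma_k\subset\gamma|_M$ for large $k$. Thus we may assume that
$\sigma_k=\sigma$ and $s_k\to s$, and also that either $s_k=u(\sigma)$ for all
$k$ or $s_k>u(\sigma)$ for all $k$. In both cases $\pi$ is a composition factor
of $I(\sigma,s)$: in the first because points are closed, and in the second by
Theorem~\ref{dual}~(iii). Suppose $\pi=J(\tau,s')$ is nontempered. Then
$s<\rho$, and $(\tau,s')$ is an exponent of $\pi$ by Lemma~\ref{taylor}~(ii).
Lemmas~\ref{taylor}~(i) and \ref{derivative} now give
$d(\sigma,\tau)\le s'-s$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be $SO_0(n,1)$, $Spin(n,1)$, or $SU(n,1)$, with $n\ge2$. Then each
$Z_f$ is closed, and
\[
f\mapsto E_f:=B_{Z_f}
\]
is an order-reversing bijection from the profiles onto the invariant ideals of
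$B(G)$.
\end{thm}

\begin{proof}
Since profiles lie between $u$ and $\rho$, we have $Z_f\subset Z_g$ if and only
if $f\ge g$. By Lemma~\ref{dictionary}, it remains to show that the sets $Z_f$
are precisely the nonempty absorbing sets.

Let $f$ be a profile. Since $\what G_r$ is closed, to see that $Z_f$ is closed
we need only consider a nontempered limit $J(\tau,s')$ of a sequence
$J(\sigma_k,s_k)$ in $Z_f$. In the notation of Lemma~\ref{limits},
\[
s'\ge s+d(\sigma,\tau)\ge f(\sigma)+d(\sigma,\tau)\ge f(\tau),
\]
so the limit is in $Z_f$.

Next let $\pi_1\in Z_f$ and $\pi_2\in\what G$. If either is tempered then so is
$\pi_1\otimes\pi_2$. Otherwise write $\pi_i=J(\sigma_i,s_i)$, and let
$J(\tau,s)$ be a nontempered summand of the product. With $j$ as in
Proposition~\ref{product}~(i), there is $\tau_0\subset\sigma_1\otimes\sigma_2$
such that $\tau\subset\tau_0\otimes\nu^{\otimes j}$. By Lemma~\ref{derivative},
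\begin{align*}
f(\tau)
&\le f(\sigma_1)+d(\sigma_1,\tau_0)+d(\tau_0,\tau)\\
&\le s_1+u(\sigma_2)+j\le s_1+s_2+j=s.
\end{align*}
Thus $\pi_1\otimes\pi_2\prec Z_f$, and $Z_f$ is absorbing.

Conversely, let $Z$ be nonempty and absorbing. Then $Z\supset\what G_r$. Define
\[
f(\sigma)=\inf\bigl(\{s<\rho:J(\sigma,s)\in Z\}\cup\{\rho\}\bigr),
\]
so that $u\le f\le\rho$. If $J(\sigma,s)\in Z$ and $s<s'<\rho$, then
$J(1,s'-s)$ is unitary, and by Proposition~\ref{product}~(ii) its tensor
product with $J(\sigma,s)$ contains $J(\sigma,s')$. Hence $J(\sigma,s')\in Z$
whenever $f(\sigma)<s'<\rho$. Since $Z$ is closed, Theorem~\ref{dual}~(iii)
shows that also $J(\sigma,f(\sigma))\in Z$ if $f(\sigma)<\rho$. So $Z$ is given
by the formula defining $Z_f$.

It remains to check that $f(\tau)\le f(\sigma)+d(\sigma,\tau)$, and we may
assume that the right side is less than $\rho$. Choose $\mu$ with
$\tau\subset\sigma\otimes\mu$ and $u(\mu)=d(\sigma,\tau)$. By
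Proposition~\ref{product}~(ii), the product
$J(\sigma,f(\sigma))\otimes J(\mu,u(\mu))$ contains
$J(\tau,f(\sigma)+u(\mu))$, which therefore lies in $Z$.
\end{proof}

\begin{ex}\label{Lp}
Let $2\le p<\infty$. Samei and Wiersma \cite{SW} show that every function in
$B_{L^{p+}}(G)$ lies in $L^{p+\varepsilon}(G)$ for all $\varepsilon>0$. By
Lemma~\ref{taylor}, the $K$-finite coefficients of $J(\sigma,s)$ have this
property exactly when $s\ge2\rho/p$. So the profile of $B_{L^{p+}}(G)$ is
$\max\{u,2\rho/p\}$. The profiles of $B(G)$ and $B_r(G)=C^*_r(G)^*$ are $u$ and
the constant $\rho$.
\end{ex}

\begin{ex}
For $SU(n,1)$ we have $\nu=\mu\oplus\bar\mu$ with $\mu\ne\bar\mu$. Since
$u(\mu)\le1$, the function $f=\min\{\rho,1+d(\mu,\cdot)\}$ is a profile, and
$f(\mu)=1<f(\bar\mu)$. Thus $E_f$ is not closed under complex conjugation. In
particular, it is not one of the ideals $B_{L^{p+}}(G)$.
\end{ex}

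Intersections and weak* closed sums of invariant ideals correspond to suprema
and infima of profiles. Products can be computed as well.

\begin{cor}
The weak* closed span of $E_fE_g$ is $E_h$, where $h(\tau)$ is the minimum of
$\rho$ and
\[
\inf\{f(\sigma_1)+g(\sigma_2):\tau\subset\sigma_1\otimes\sigma_2\}.
\]
\end{cor}

\begin{proof}
By \eqref{subadditive}, $h\ge u$. If $\tau\subset\sigma_1\otimes\sigma_2$ and
$\tau'\subset\tau\otimes\mu$, then $\tau'\subset\sigma_1\otimes\sigma_3$ for
some $\sigma_3\subset\sigma_2\otimes\mu$, and
$g(\sigma_3)\le g(\sigma_2)+u(\mu)$. Thus $h$ is a profile. The span in
question is the smallest invariant ideal containing the coefficients of all
$\pi_1\otimes\pi_2$ with $\pi_1\in Z_f$ and $\pi_2\in Z_g$. Its profile is at
least $h$ by Proposition~\ref{product}~(i) and Lemma~\ref{derivative}, and at
most $h$ by Proposition~\ref{product}~(ii).
\end{proof}

\section{Young diagrams}\label{young}

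Let $G=SO_0(n,1)$, so that $M=SO(n-1)$ and $\rho=(n-1)/2$. Here $u(\sigma)$ is
the number of nonzero entries in the highest weight of $\sigma$
\cite{Hirai,KS}. Thus $\{\sigma:u(\sigma)<\rho\}$ is the set $\YY$ of Young
diagrams with fewer than $\rho$ rows, and on it $u(\sigma)=\sigma'_1$. Every
profile is equal to $\rho$ outside $\YY$. For $\sigma,\tau\in\YY$, put
\[
\delta(\sigma,\tau)=\max_i|\sigma'_i-\tau'_i|.
\]

\begin{thm}\label{explicit}
The invariant ideals of $B(SO_0(n,1))$ correspond bijectively, by restricting
their profiles to $\YY$, to the functions $f\colon\YY\to\R$ such that
\[
\sigma'_1\le f(\sigma)\le\rho
\quad\text{and}\quad
|f(\sigma)-f(\tau)|\le\delta(\sigma,\tau).
\]
\end{thm}

\begin{proof}
Let $u\le f\le\rho$. An inequality $f(\tau)\le f(\sigma)+k$ holds automatically
if $u(\sigma)+k\ge\rho$. The values of $\delta$, and the values of $d$ that are
less than $\rho$, are integers. So by Lemma~\ref{columns} below, $f$ is
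$1$-Lipschitz for $d$ if and only if its restriction to $\YY$ is $1$-Lipschitz
for $\delta$. Now apply Theorem~\ref{main}.
\end{proof}

For the lemma we use the Newell-Littlewood rule (see \cite{KT}): if
$\sigma'_1+\mu'_1<\rho$, then all constituents of $\sigma\otimes\mu$ lie in
$\YY$, and $\tau$ occurs with multiplicity
\begin{equation}\label{NL}
\sum_{\alpha,\beta,\gamma}
c^\sigma_{\alpha\beta}\,c^\mu_{\beta\gamma}\,c^\tau_{\alpha\gamma},
\end{equation}
where the factors are Littlewood-Richardson coefficients.

\begin{lem}\label{columns}
Let $\sigma\in\YY$ and $\tau\in\what M$, and let $k\ge0$ be an integer with
$\sigma'_1+k<\rho$. Then $d(\sigma,\tau)\le k$ if and only if $\tau\in\YY$ and
$\delta(\sigma,\tau)\le k$.
\end{lem}

\begin{proof}
Suppose $\tau\subset\sigma\otimes\mu$, where $\mu$ has at most $k$ rows. Then
$\tau\in\YY$, and some term of \eqref{NL} is nonzero. In that term $\beta$ and
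$\gamma$ have at most $k$ rows, so every column of the skew diagrams
$\sigma/\alpha$ and $\tau/\alpha$ has at most $k$ boxes. Hence
$\delta(\sigma,\tau)\le k$.

For the converse, first take $k=1$, and let $\alpha=\sigma\cap\tau$. Then
$\sigma/\alpha$ and $\tau/\alpha$ are horizontal strips, say with $b$ and $c$
boxes. By Pieri's rule, the term of \eqref{NL} with $\beta=(b)$, $\gamma=(c)$,
and $\mu=(b+c)$ is nonzero, so $d(\sigma,\tau)\le1$. For general $k$, and
$0\le j\le k$, let $\sigma^j$ be the diagram whose $i$th column has as its
length the median of $\sigma'_i-j$, $\tau'_i$, and $\sigma'_i+j$. Then
$\sigma^0=\sigma$, $\sigma^k=\tau$, and $\sigma^j$ has at most $\sigma'_1+j$
rows. The case $k=1$ applies to each pair $\sigma^j,\sigma^{j+1}$, and the
triangle inequality gives $d(\sigma,\tau)\le k$.
\end{proof}

For $Spin(n,1)$ the representations of $M$ that do not factor through
$SO(n-1)$ have $u=\rho$, so the answer is the same.

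\begin{ex}
For $n=2,3$ the set $\YY$ has one element, and a profile is a number in
$[0,\rho]$. With Example~\ref{Lp}, this gives the known results for $SL(2,\R)$
and $SL(2,\C)$. For $n=4,5$ the diagrams in $\YY$ are single rows of length
$j\ge0$, and a profile is a sequence with
\[
0\le f_0\le\rho
\quad\text{and}\quad
1\le f_j\le\min\{\rho,f_0+1\}\text{ for }j\ge1.
\]
For every $n\ge4$ the set $\YY$ is infinite, and every function
$\YY\to[\rho-\frac12,\rho]$ satisfies the conditions of
Theorem~\ref{explicit}. So the lattice of invariant ideals contains a copy of
$[0,1]^{\mathbb N}$.
\end{ex}

\section{Products and lattices}\label{more}

Now let $G=G_1\times\cdots\times G_r$, with each $G_i$ as in
Theorem~\ref{main}. Let
\[
\Lambda_i=\{(\sigma,s):\sigma\in\what{M_i},\ u_i(\sigma)\le s\le\rho_i\},
\]
topologized as a disjoint union of intervals, and preordered by
\[
(\sigma,s)\preceq(\tau,s')
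\quad\text{if}\quad
s'\ge\min\{\rho_i,s+d_i(\sigma,\tau)\}.
\]
For $x=(\sigma,s)\in\Lambda_i$, let $[x]$ be $\{J(\sigma,s)\}$ if $s<\rho_i$,
and the tempered dual of $G_i$ if $s=\rho_i$. Give
$\Lambda=\prod_i\Lambda_i$ the product topology and preorder, and for
$x\in\Lambda$ put $[x]=\prod_i[x_i]$. The groups $G_i$ are type I, so
$\what G=\prod_i\what{G_i}$ as topological spaces, and the sets $[x]$ cover
$\what G$.

\begin{thm}
The invariant ideals of $B(G)$ correspond bijectively to the nonempty closed
upper subsets $S$ of $\Lambda$. The ideal corresponding to $S$ is $B_Z$, where
$Z=\bigcup_{x\in S}[x]$.
\end{thm}

\begin{proof}
We can tensor with a representation of one factor at a time. So a closed set
$Z\subset\what G$ is absorbing if and only if every slice of $Z$, obtained by
fixing all coordinates but one, is absorbing. By Theorem~\ref{main}, this means
that every slice is empty or of the form $Z_f$.

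Let $Z$ be nonempty and absorbing. Changing one coordinate at a time, we see
that if $Z$ meets $[x]$ and $x\preceq y$, then $[y]\subset Z$. Thus
$S=\{x:[x]\subset Z\}$ is a nonempty upper set and $Z=\bigcup_{x\in S}[x]$. To
see that $S$ is closed, let $x^k\to x$ with $x^k\in S$. In each coordinate
where $x_i$ has second component $\rho_i$ we may replace $x^k_i$ by $x_i$,
since $S$ is an upper set. Then, by Theorem~\ref{dual}~(iii), every point of
$[x]$ is a limit of points of the sets $[x^k]$, so $x\in S$.

Conversely, let $S$ be a nonempty closed upper set, and put
$Z=\bigcup_{x\in S}[x]$. Suppose $\pi^k\in[x^k]$, with $x^k\in S$, and
$\pi^k\to\pi$. Pass to a subsequence in which each coordinate is always
tempered or always nontempered. In the tempered coordinates we may take
$x^k_i=(1,\rho_i)$. Applying Lemma~\ref{limits} in the others, we may assume
that $x^k\to x\in S$ and that $\pi\in[y]$ for some $y\succeq x$. Thus $Z$ is
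closed. Each slice of $Z$ is the union of the sets $[x_i]$ over a closed upper
subset of $\Lambda_i$, hence is empty or of the form $Z_f$, so $Z$ is
absorbing. Finally, $Z$ determines $S$, because $[x]$ meets $[y]$ only if
$x\preceq y\preceq x$.
\end{proof}

All of these ideals remain distinct on lattices.

\begin{cor}
If $\Gamma$ is a lattice in $G$, then the ordered set of invariant ideals of
$B(G)$ embeds in that of $B(\Gamma)$.
\end{cor}

\begin{proof}
For a nonempty absorbing set $Z\subset\what G$, let $Z^\Gamma$ consist of the
elements of $\what\Gamma$ weakly contained in
$\{\pi|_\Gamma\otimes\omega:\pi\in Z,\ \omega\in\what\Gamma\}$. This set is
nonempty and absorbing, and it increases with $Z$. Suppose that
$Z_1^\Gamma\subset Z_2^\Gamma$ and $\pi\in Z_1$. Since $\Gamma$ has finite
covolume, $\pi$ is contained in
$\pi\otimes L^2(G/\Gamma)=\Ind_\Gamma^G(\pi|_\Gamma)$. By continuity of
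induction,
\[
\pi\prec\{\pi'\otimes\Ind_\Gamma^G\omega:\pi'\in Z_2,\ \omega\in\what\Gamma\}
\prec Z_2.
\qedhere
\]
\end{proof}

\begin{q}
What are the invariant ideals for $Sp(n,1)$ and $F_{4(-20)}$? For these groups
the spherical complementary series stops short of the trivial representation.
We used that it does not in the proofs of both Lemma~\ref{derivative} and
Theorem~\ref{main}.
\end{q}

\end{document}
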